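\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MCA}{\mathcal{A}}
\newcommand{\ST}{\mathbb{ST}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\chr}{\mathsf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rt}{\mathsf{rt}}
\DeclareMathOperator{\mix}{\mathsf{mix}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Reset thresholds of automata with a transitive group]{An $n^{5/2+o(1)}$ upper bound on the reset thresholds of all synchronizing automata containing a transitive permutation group}
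\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the bijective letters of a synchronizing $n$-state automaton generate a transitive group. We prove that the automaton has a reset word of length at most $n^{5/2+o(1)}$, with no assumption on the number of letters or on their ranks. The bound comes from a trade-off between merging and extending. If some pair of states needs $L$ letters to be merged, then every nonempty proper set of states is extended by a word of length at most $n^{3+o(1)}/L$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reset words and \v{C}ern\'y Conjecture}

An \emph{automaton} $\MCA=(Q,\Sigma,\delta)$ consists of a finite set $Q$ of states, a finite alphabet $\Sigma$, and a map $\delta(a)\colon Q\to Q$ for each letter $a$. Throughout, $n=|Q|\ge2$. Words act from left to right. We write $q.w$ for the image of a state $q$ under a word $w$, and $S.w^{-1}$ for the preimage of a set $S$. For $A\subseteq\Sigma$, the set of words over $A$ is $A^*$, and those of length at most $t$ form $A^{\le t}$.

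A \emph{reset word} sends all states to one state. If such a word exists, then $\MCA$ is \emph{synchronizing}, and the length of a shortest one is the \emph{reset threshold} $\rt(\MCA)$.

\begin{conjecture}[\v{C}ern\'y--Starke]
Every synchronizing automaton satisfies $\rt(\MCA)\le(n-1)^2$.
\end{conjecture}

The value $(n-1)^2$ is attained \cite{Cer64}. The general upper bounds in the literature are cubic. The leading coefficient $1/6$ of Pin and Frankl \cite{Fra82,Pin83} was lowered by Szyku{\l}a \cite{Szy18} and Shitov \cite{Shi19}, and a recent preprint of Wang and Dong \cite{WD26} brings it below $0.111$. The surveys \cite{Szy26,Vol22,Vol25} describe the history and the classes for which more is known.

\subsection{Automata with a transitive group and our results}

Following Zhu \cite{Zhu24}, let $\ST$ be the class of synchronizing automata whose bijective letters generate a transitive group on $Q$. This class contains \v{C}ern\'y's extremal automata. Dubuc \cite{Dub98} proved the conjecture when one letter is an $n$-cycle.

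For an arbitrary member of $\ST$, Rystsov \cite{Rys95} obtained the bound $1+(n-2)(n-1+\Delta)$, where $\Delta$ is the diameter of the Cayley digraph of the group. Ara\'ujo, Cameron and Steinberg \cite[Theorem 9.2]{ACS17} refined it by representation theory. These bounds are cubic already for adjacent transpositions, where $\Delta=\binom n2$. Zhu removed the dependence on $\Delta$ by restricting the other letters.

\begin{theorem}[Zhu \cite{Zhu24}]\label{thm:zhu}
If $\MCA\in\ST$ and every letter has rank at least $n-1$, then $\rt(\MCA)\le2n^2-7n+7$.
\end{theorem}

Our main result needs no such restriction.

\begin{theorem}\label{thm:main}
Every $\MCA\in\ST$ satisfies $\rt(\MCA)\le n^{5/2}\,2^{O(\sqrt{\log n})}$.
\end{theorem}

All implied constants in this article are absolute. In particular, the alphabet may grow with $n$, and inverses of letters need not be letters. We know of no subcubic bound in the literature that covers all of $\ST$.

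Let $\mu(p,q)$ be the least length of a word $w$ with $p.w=q.w$, and let $L(\MCA)=\max_{p,q}\mu(p,q)$. Merging one pair at a time gives
\begin{equation}\label{eq:greedy}
\rt(\MCA)\le(n-1)L(\MCA).
\end{equation}
We prove that when this estimate is poor, the opposite strategy works well. A word $w$ \emph{extends} a set $S\subseteq Q$ if $|S.w^{-1}|>|S|$.

\begin{theorem}\label{thm:tradeoff}
Let $\MCA\in\ST$. Every nonempty proper subset of $Q$ is extended by a word of length at most $2^{O(\sqrt{\log n})}\,n^3/L(\MCA)$. Consequently,
\[
\rt(\MCA)\le 2^{O(\sqrt{\log n})}\,n^4/L(\MCA).
\]
\end{theorem}

Thus a single pair that is very hard to merge forces a short reset word: if $L(\MCA)=n^{2-o(1)}$, then $\rt(\MCA)\le n^{2+o(1)}$.

\subsection{Method and layout}

Theorem~\ref{thm:zhu} rests on the fact that a certain increasing sequence of cones stabilizes after $O(n)$ steps. For letters of smaller rank this can take $\Omega(n^2)$ steps (Remark~\ref{rem:cone}). We therefore study directly how many bijective letters are needed to average a function on $Q$.

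In Section~\ref{sec:linear} we show that short words can always average a given function into one that changes little under the group. We call such functions flat. The theorems then reduce to Proposition~\ref{prop:key}, which says that flat functions are nearly constant when $L(\MCA)$ is large. Section~\ref{sec:height} proves this proposition, and Section~\ref{sec:conclusion} states what remains open.

\section{Linear structure}\label{sec:linear}

Fix a set $A$ of bijective letters generating a transitive group $G$. Every element of $G$ is induced by a word in $A^*$, and any state can be sent to any other by a word in $A^{\le n-1}$.

For $x\in\RR^Q$ and $u$ in $A^*$ or in $G$, put $x^u(q)=x(q.u)$. Then $(x^v)^u=x^{uv}$, and the characteristic vector of a set $S$ satisfies $\chr_S^u=\chr_{S.u^{-1}}$. The Euclidean norm is written $\|\cdot\|$.

Define $\mix(A)$ to be the least $t$ with the following property: for each $x\in\RR^Q$ with coordinate sum zero, some convex combination $y$ of the vectors $x^u$, $u\in A^{\le t}$, has $\|y\|_\infty\le\frac12\|x\|_\infty$. Averaging over $G$ shows that $\mix(A)\le n!$.

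Our first step adapts the dimension and averaging arguments of \cite{Kar03,Rys95,Zhu24}.

\begin{proposition}\label{prop:extend}
If $\MCA$ is synchronizing, then every nonempty proper subset $S$ of $Q$ is extended by a word of length at most $n-1+\lceil\log_2(4n^2)\rceil\mix(A)$.
\end{proposition}

\begin{proof}
For $w\in\Sigma^*$ put $\kk_w(q)=|q.w^{-1}|-1$. This vector has sum zero, $\|\kk_w\|_1\le2n$, and $\langle\kk_w,\chr_T\rangle=|T.w^{-1}|-|T|$ for all $T\subseteq Q$.

Let $V_i$ be the span of the $\kk_w$ with $|w|\le i$. We have $\kk_{wa}=a_*\kk_w+\kk_a$, where $(a_*y)(q)=\sum_{p.a=q}y(p)$. So $V_{i+1}=V_1+\sum_{a\in\Sigma}a_*V_i$, and the chain $0=V_0\subseteq V_1\subseteq\cdots$ stops at its first repetition. Hence $V_{n-1}$ contains every $\kk_w$. By transitivity there is a reset word onto each state $q$, so these vectors include all $n\chr_{\{q\}}-\chr_Q$. We can therefore choose $w_1,\dots,w_{n-1}\in\Sigma^{\le n-1}$ such that the $\kk_{w_i}$ span the vectors of sum zero. Put $\kk=\sum_i\kk_{w_i}$.

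Let $t=\lceil\log_2(4n^2)\rceil\mix(A)$ and $x=\chr_S-\frac{|S|}n\chr_Q$. Suppose that no word $w_iu$ with $u\in A^{\le t}$ extends $S$. For each such $u$, the integers
\[
\langle\kk_{w_i},x^u\rangle=|S.(w_iu)^{-1}|-|S|
\]
are nonpositive. They are not all zero, because $x^u$ is a nonzero vector of sum zero. Thus $\langle\kk,x^u\rangle\le-1$.

Repeated use of the definition of $\mix(A)$ gives a convex combination $y$ of these $x^u$ with $\|y\|_\infty\le1/(4n^2)$. Then $\langle\kk,y\rangle\le-1$, whereas $|\langle\kk,y\rangle|\le\|\kk\|_1\|y\|_\infty\le\frac12$. This is a contradiction.
\end{proof}

For $\lambda>0$, call $h\in\RR^Q$ \emph{$\lambda$-flat} if
\begin{align}
|h(q.a)-h(q)|&\le2\lambda &&(q\in Q,\ a\in A),\label{eq:F1}\\
\|h^u-h\|^2&\le2\lambda|u| &&(u\in A^*).\label{eq:F2}
\end{align}
We obtain flat functions by optimizing a randomly perturbed objective. Perturbation by exponential noise is a familiar device in online optimization \cite{KV05}.

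\begin{lemma}\label{lem:flat}
Let $\|x\|_\infty\le1$ and $\lambda>0$. There is a random word $u\in A^*$ with $\EE|u|\le3n/\lambda$ such that $\EE x^u$ is $\lambda$-flat.
\end{lemma}

\begin{proof}
Let $X$ be the convex hull of $\{x^g:g\in G\}$. For $y\in X$, let $\cost(y)$ be the least value of $\EE|u|$ over random words $u\in A^*$ with $\EE x^u=y$. This is a convex, piecewise linear function on $X$, with $\cost(x)=0$ and $\cost(y^v)\le\cost(y)+|v|$ for $v\in A^*$. For $z\in\RR^Q$ define
\[
\Psi(z)=\max_{y\in X}\Bigl(\langle z,y\rangle-\tfrac12\|y\|^2-\lambda\cost(y)\Bigr).
\]
The objective is strongly concave. So it has a unique maximizer $y_z$, and its value at any $y\in X$ is at most $\Psi(z)-\frac12\|y-y_z\|^2$. The convex function $\Psi$ is continuously differentiable with bounded gradient $y_z$. Testing the objective for $z^v$ at the point $(y_z)^v$ gives
\begin{equation}\label{eq:Psi}
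\Psi(z^v)-\Psi(z)\ge-\lambda|v|+\tfrac12\|y_{z^v}-(y_z)^v\|^2 .
\end{equation}

Now let the coordinates of $z$ be independent with density $\frac12e^{-|s|}$, and put $h=\EE y_z$. Since $z^v$ and $z$ have the same distribution, the left side of \eqref{eq:Psi} has mean zero. Jensen's inequality gives \eqref{eq:F2}.

For a letter $a$, the variable $\Psi(z^a)-\Psi(z)$ has mean zero and is at least $-\lambda$. Hence its mean absolute value is at most $2\lambda$. Integration by parts yields $h(q)=\EE[\Psi(z)\sgn z(q)]$. Replacing $z$ by $z^a$, we also get $h(q)=\EE[\Psi(z^a)\sgn z(q.a)]$. Therefore
\[
|h(q)-h(q.a)|=\bigl|\EE[(\Psi(z^a)-\Psi(z))\sgn z(q.a)]\bigr|\le2\lambda,
\]
which is \eqref{eq:F1}.

Finally, comparing the objective at $y_z$ and at $x$ gives $\lambda\cost(y_z)\le2\|z\|_1+n/2$. As $\EE\|z\|_1=n$, convexity shows that $\cost(h)\le3n/\lambda$.
\end{proof}

A \emph{height function of range $L$}, where $L\ge1$, is a symmetric surjection $d\colon Q\times Q\to\{0,1,\dots,L\}$ such that
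\[
d(p,q)\le d(p.a,q.a)+1\qquad(p,q\in Q,\ a\in A).
\]
Functions of this kind are used in \cite{GGGJV19} to certify that a pair digraph has large diameter. If $\MCA$ is synchronizing, then $\mu$ is a height function of range $L(\MCA)$. It is onto because it takes every value along a shortest merging word for an extremal pair.

For the rest of the article set
\[
b=\bigl\lceil\sqrt{\log_2n}\,\bigr\rceil,\qquad B=2^b .
\]

\begin{proposition}\label{prop:key}
Let $n$ exceed a suitable absolute constant. If there is a height function of range $L$, and $\lambda=L/(n^2B^{70})$, then every $\lambda$-flat function $h$ satisfies $\max h-\min h\le\frac14$.
\end{proposition}

We postpone the proof to Section~\ref{sec:height} and first draw the consequences.

\begin{theorem}\label{thm:mix}
If there is a height function of range $L$, then
\[
L\cdot\mix(A)\le n^3\,2^{O(\sqrt{\log n})}.
\]
\end{theorem}

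\begin{proof}
Since $L\le n^2$ and $\mix(A)\le n!$, we may assume that $n$ is large. Let $x$ have sum zero and $\|x\|_\infty=1$. Apply Lemma~\ref{lem:flat} with $\lambda=L/(n^2B^{70})$. The function $h=\EE x^u$ has sum zero, so $\|h\|_\infty\le\frac14$ by Proposition~\ref{prop:key}.

Replace $u$ by the empty word whenever $|u|>24n/\lambda$. This happens with probability at most $\frac18$, so each coordinate of $\EE x^u$ changes by at most $\frac14$. Hence $\mix(A)\le24n/\lambda=24B^{70}n^3/L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tradeoff} and~\ref{thm:main}]
Apply Theorem~\ref{thm:mix} to $\mu$, and then use Proposition~\ref{prop:extend}. The term $n-1$ is absorbed because $L(\MCA)\le n^2$. Starting from a singleton, at most $n-1$ successive extensions reach $Q$, and the words used, concatenated in reverse order, form a reset word. This proves Theorem~\ref{thm:tradeoff}. The geometric mean of its bound and \eqref{eq:greedy} is the bound of Theorem~\ref{thm:main}.
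\end{proof}

\begin{remark}\label{rem:cone}
Take $Q=\{1,\dots,2m\}$, the adjacent transpositions, and the letter $f\colon q\mapsto\lceil q/2\rceil$. Let $S$ be the upper half of $Q$. A word $fu$ with $u\in A^*$ extends $S$ exactly when $S.u^{-1}$ has more than $m/2$ states in the lower half. This requires $|u|>m^2/4$. So the cones generated by $\{\kk_{fu}:u\in A^{\le i}\}$, which are those used in \cite{Zhu24}, need $\Omega(n^2)$ steps to stabilize.
\end{remark}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:mix} is sharp up to the factor $2^{O(\sqrt{\log n})}$. Let $Q=\{1,\dots,m\}\times\mathbb Z_k$, with $m\ge2$ and $k>100$ odd, and call each set $\{i\}\times\mathbb Z_k$ a row. Let $A$ consist of the exchanges of adjacent rows, the reflection $y\mapsto-y$ of row $1$, and the reflection $y\mapsto1-y$ of row $m$. If a word moves a row $M$ times, then it changes the second coordinates in that row by $y\mapsto\pm y+c$, with $|c|\le M/(m-1)+1$.

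For $x(i,y)=\cos(2\pi y/k)$, it follows that $\langle x^u,x\rangle\ge n/2-\pi\bigl(2|u|/(m-1)+m\bigr)$. A vector with all coordinates in $[-\frac12,\frac12]$ has inner product at most $n/\sqrt8$ with $x$. Hence $\mix(A)=\Omega(km^2)$.

On the other hand, the two-element subsets of rows form $(k-1)/2$ orbits. Following midpoints shows that each orbit has diameter $\Omega(km)$. The letters are involutions, so the distance from a fixed pair of an orbit changes by at most one under each letter. Shift these distance functions into consecutive ranges, and give all other pairs height $0$. The result is a height function of range $L=\Omega(k^2m)$, and $L\cdot\mix(A)=\Omega(n^3)$.
\end{remark}

\section{Height functions}\label{sec:height}

This section proves Proposition~\ref{prop:key}. Fix $d$, $L$, $\lambda$ and $h$ as there, and suppose that $\max h-\min h>\frac14$. The argument has three parts.
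\begin{itemize}
\item In Section~\ref{sec:windows} we cut the range of $d$ into windows. In each of many windows, every state has about the same number $W$ of partners.
\item In Section~\ref{sec:walk} we move a state from the minimum of $h$ to its maximum, and let one of its partners follow as a companion.
\item In Section~\ref{sec:count} we show that the values of $h$ on the partners of the companion hardly change along the way. The moving state is one of these partners and passes through all values. This forces the companion to have far more than $W$ partners.
\end{itemize}

We use the parameters
\[
\theta=B^{-7},\qquad R=B^8,\qquad U=nB^{24}.
\]
The notation $X\lesssim Y$ means that $X\le C(\log n)^CY$ for an absolute constant $C$. Since $n$ is large, each such factor $C(\log n)^C$ that occurs is less than $B$. Note also that $B^b\ge n$.

\subsection{Windows and hubs}\label{sec:windows}

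For $j\in\mathbb Z$ put
\[
\psi_j(x)=e^{-|x/U-j|},\qquad \omega_j(p,q)=\psi_j(d(p,q)).
\]
We regard $\omega_j(p,q)$ as the weight of $q$ as a partner of $p$ in window $j$. It is symmetric, and
\begin{equation}\label{eq:overlap}
\sum_{j\in\mathbb Z}\omega_j(p,q)\le3 .
\end{equation}
The extent to which $g\in G$ fails to carry partners of $p$ to partners of $p.g$ is measured by
\[
\eps_j(p,g)=\sum_q|\omega_j(p.g,q.g)-\omega_j(p,q)|.
\]
Clearly
\begin{equation}\label{eq:subadd}
\eps_j(p,gg')\le\eps_j(p,g)+\eps_j(p.g,g'),\qquad \eps_j(p.g,g^{-1})=\eps_j(p,g).
\end{equation}
The next proof compares degrees in the graphs $\{d\le x\}$ by pulling neighbourhoods back along short words. For graphs of quickly mergeable pairs, such a comparison appears in \cite[Lemma 2.2]{WD26}, where it is credited to Hong.

\begin{lemma}\label{lem:windows}
There are a finite set $J\subseteq\mathbb Z$ with $|J|\ge L/(nB^{25})$, a number $W\in[\frac12,2n]$, and a function $\Phi\colon Q\to[0,n]$ with the following properties.
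\begin{enumerate}
\item For all $j\in J$ and $p\in Q$,
\[
W/3\le\sum_q\omega_j(p,q)\le W\qquad\text{and}\qquad\sum_q\omega_j(p,q)^2\ge W/400 .
\]
\item Put $\eps(p,g)=\frac1{W|J|}\sum_{j\in J}\eps_j(p,g)$. For all $p\in Q$ and $u\in A^*$,
\[
\eps(p,u)\le\frac4U\bigl(|u|+\Phi(p)-\Phi(p.u)\bigr).
\]
In particular, $\Phi(p.u)\le\Phi(p)+|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_i$ be the number of ordered pairs with $iU\le d<(i+1)U$. Call $j$ a \emph{peak} if $N_j\ge1$ and $N_i\le N_je^{|i-j|/2}$ for all $i$. If $0\le k\le L/U$, then $N_k\ge1$. An index $j$ maximizing $N_je^{-|j-k|/2}$ is then a peak, and $|j-k|\le4\ln n$ because $N_j\le n^2$. So there are at least $L/(U(8\ln n+1))$ peaks.

For a peak $j$, the number $W_j=\max_p\sum_q\omega_j(p,q)$ lies in $[1/e,n]$. By the pigeonhole principle, there is a power of two $W\in[\frac12,2n]$ such that the set $J$ of peaks with $W/2<W_j\le W$ has size at least $L/(UB)$.

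Fix $j\in J$. For real $x$ let $\nu_x(p)=|\{q:d(p,q)\le x\}|$, and define
\[
\Phi_j(p)=\frac1{4W}\int_{\RR}\psi_j(x)\nu_x(p)\,dx .
\]
Let $a\in A$. The sets $\{q:d(p,q)\le x\}$ and $\{q:d(p.a,q.a)\le x\}$ have sizes $\nu_x(p)$ and $\nu_x(p.a)$, and both lie in $\{q:d(p,q)\le x+1\}$. Their symmetric difference therefore has at most $2\nu_{x+1}(p)-\nu_x(p)-\nu_x(p.a)$ elements. Since $|\psi_j'|\le\psi_j/U$ almost everywhere,
\[
\eps_j(p,a)\le\frac1U\int_{\RR}\psi_j(x)\bigl(2\nu_{x+1}(p)-\nu_x(p)-\nu_x(p.a)\bigr)\,dx .
\]
Moreover,
\[
\int_{\RR}\psi_j(x)\bigl(\nu_{x+1}(p)-\nu_x(p)\bigr)\,dx=\sum_q\int_{d(p,q)-1}^{d(p,q)}\psi_j(x)\,dx\le2W .
\]
Combining these bounds and summing along a word by \eqref{eq:subadd}, we get
\begin{equation}\label{eq:epsj}
\eps_j(p,u)\le\frac{4W}U\bigl(|u|+\Phi_j(p)-\Phi_j(p.u)\bigr).
\end{equation}
The left side is nonnegative. By transitivity, any two values of $\Phi_j$ thus differ by at most $n$. Let $\Phi$ be the average of the $\Phi_j$ over $J$, shifted to have minimum $0$. This proves (2).

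By \eqref{eq:epsj} and transitivity, the sums $\sum_q\omega_j(p,q)$ for two states $p$ differ by at most $8Wn/U$. The corresponding sums of squares differ by at most $16Wn/U$. Since $W_j>W/2$, the first assertion of (1) follows. As $j$ is a peak,
\[
nW/3\le\sum_{p,q}\omega_j(p,q)\le\sum_iN_ie^{1-|i-j|}\le12N_j\le96\sum_{p,q}\omega_j(p,q)^2 .
\]
So the sum of squares is at least $W/288$ for some $p$, and hence at least $W/400$ for all $p$.
\end{proof}

From \eqref{eq:overlap} and part (1) we get $W|J|\le9n$. Together with the bound on $|J|$, this gives
\begin{equation}\label{eq:lambda}
n\lambda\le B^{-45}|J|,\qquad \lambda W\le9B^{-45}.
\end{equation}

A \emph{scale} is a pair $(r,\rho)$ of powers of two with $1\le r\le\rho\le8n$. Two states $p,p'$ are \emph{$(r,\rho)$-adjacent} if a word in $A^{\le r}$ sends one of them to the other and $|\Phi(p)-\Phi(p')|\le\rho$.

We will compare adjacent states by moving both to a common hub. The route from a state to its hub must not depend on the window, so that all windows share a single use of \eqref{eq:F2}. The random partition of C\u{a}linescu, Karloff and Rabani \cite{CKR04} provides such routes.

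\begin{lemma}\label{lem:hubs}
For each scale $(r,\rho)$ there is a random family $(g_p)_{p\in Q}$ of elements of $G$ with the following properties, where $p^*=p.g_p$ is called the hub of $p$.
\begin{enumerate}
\item Two given $(r,\rho)$-adjacent states have different hubs with probability at most $\theta$.
\item For every $p$ and every outcome, $\|h^{g_p}-h\|^2\le2R^2\lambda r$ and $\eps(p,g_p)\le8R\rho/U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the undirected graph of $(r,\rho)$-adjacency. Independently choose a uniform $s\in\{1,\dots,R\}$ and a uniform ordering of $Q$. Let $p^*$ be the first state within distance $s$ of $p$.

A shortest path from $p$ to $p^*$ gives $g_p$ as a product of at most $R$ factors, each a word in $A^{\le r}$ or the inverse of one. The quantity $\|h^g-h\|$ is subadditive in $g$ and unchanged by inversion. So (2) follows from \eqref{eq:F2}, \eqref{eq:subadd} and Lemma~\ref{lem:windows}(2).

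Let $p,p'$ be adjacent, and list the states $v_1,\dots,v_n$ by nondecreasing distance from $\{p,p'\}$. Among the states within distance $s$ of this set, let $v_k$ be first in the random ordering. If the hubs differ, then $v_k$ is within distance $s$ of only one of $p,p'$. In that case $s$ equals the distance of $v_k$ from $\{p,p'\}$, and $v_k$ precedes $v_1,\dots,v_{k-1}$. The total probability is at most $\sum_{k\le n}1/(Rk)\le\theta$.
\end{proof}

\subsection{A walk and its companion}\label{sec:walk}

Choose a shortest sequence $C_1,\dots,C_N$ of nontrivial cycles of letters of $A$ such that consecutive cycles meet, $C_1$ contains a minimum point $z_0$ of $h$, and $C_N$ contains a maximum point $z_N$. By minimality, each state lies in at most two of these cycles. Pick $z_k\in C_k\cap C_{k+1}$ for $0<k<N$.

For $k=1,\dots,N$ in turn, go from $z_{k-1}$ once around $C_k$, and then continue along $C_k$ to $z_k$ in fewer than $|C_k|$ further steps. This defines a walk
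\[
q_0,q_1,\dots,q_\ell,\qquad q_i=q_{i-1}.a_i,\qquad \ell<4n,
\]
which visits each state at most four times.

A \emph{segment} $\sigma$ is a nonempty interval of positions in $\{0,\dots,\ell\}$, and $|\sigma|$ is the number of its positions. The segment spent on $C_k$, including both ends, is a \emph{block}. A segment is \emph{straight} if it lies in a block, and \emph{closed} if it is a union of blocks. The states visited in a closed segment $\sigma$ form a connected union of whole cycles. Hence each of them can be sent to any other by a word in $A^{\le|\sigma|}$.

Two segments $\sigma'\subseteq\sigma$ form a \emph{link} if $\sigma$ is straight or closed and $|\sigma|\le B|\sigma'|$. A link can be traversed in either direction.

\begin{lemma}\label{lem:links}
For positions $i\le i'$, the segments $\{i\}$ and $\{i'\}$ are joined by a chain of at most $B^2$ links, all of whose segments lie in $[i,i']$.
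\end{lemma}

\begin{proof}
A position of a straight segment is joined to that segment by at most $b+1$ links, since $B^{b+1}\ge4n$.

Let $T_k$ be the largest number of links needed to join a position of a closed segment $\sigma$ to $\sigma$, inside $\sigma$, when $|\sigma|\le(B/2)^k$. Vacuously $T_0=0$. We claim that $T_k\le2T_{k-1}+b+2$.

Call a block of $\sigma$ long if it has at least $|\sigma|/B$ positions. A position in a long block needs at most $b+2$ links. For any other position, take a maximal closed segment $\sigma'\subseteq\sigma$ that contains it and satisfies $|\sigma'|<|\sigma|/B$. Let $\beta$ be a block of $\sigma$ adjacent to $\sigma'$.
\begin{itemize}
\item If $\beta$ is not long, then $|\sigma|/B\le|\sigma'\cup\beta|<2|\sigma|/B$. We reach $\sigma'\cup\beta$ in at most $T_{k-1}$ links, and $\sigma$ in one more.
\item If $\beta$ is long, we go to $\sigma'$, then to the common endpoint of $\sigma'$ and $\beta$, and then to $\sigma$. This takes at most $2T_{k-1}+b+2$ links.
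\end{itemize}
The claim follows. As $(B/2)^{b+3}\ge4n$, every closed segment requires at most $2^{b+3}(b+2)=8B(b+2)$ links.

Finally, $[i,i']$ splits into at most two straight segments and at most one closed segment, with consecutive pieces sharing an endpoint. So $16B(b+2)+4(b+1)\le B^2$ links suffice.
\end{proof}

Give each $(j,p_0)\in J\times Q$ the mass $\omega_j(p_0,q_0)/(W|J|)$. The total mass is at most $1$, and from now on $\EE$ denotes integration with respect to this measure. The \emph{companion} is the walk $p_i=p_0.a_1\cdots a_i$.

For every position $i$ and every function $f\colon J\times Q\to[0,1]$,
\begin{equation}\label{eq:law}
\Bigl|\EE f(j,p_i)-\frac1{W|J|}\sum_{j\in J}\sum_{p\in Q}\omega_j(p,q_i)f(j,p)\Bigr|\le\theta .
\end{equation}
Indeed, $\omega_j$ is symmetric and $p_0\mapsto p_i$ is a bijection. So the left side is at most $\eps(q_0,a_1\cdots a_i)$, which is at most $20n/U$ by Lemma~\ref{lem:windows}(2).

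\begin{lemma}\label{lem:drops}
Let $\sigma$ be straight or closed, and let $r$ be the least power of two with $r\ge|\sigma|$. There are sets $P_\rho\subseteq Q$, one for each scale $(r,\rho)$, such that
\[
|P_\rho|\,\rho\le8nr/\theta
\]
and the following holds for all $i,i'\in\sigma$. Outside a set of $(j,p_0)$ of mass at most $5\theta$, there is a $\rho$ for which $p_i$ and $p_{i'}$ are $(r,\rho)$-adjacent and both lie in $P_\rho$.
\end{lemma}

\begin{proof}
Assume $i\le i'$. We always use the least power of two $\rho\ge\max(r,|\Phi(p_i)-\Phi(p_{i'})|)$, which ensures adjacency.

Suppose that $\sigma$ is straight, with letter $a$. The numbers $\Phi(p.a)-\Phi(p)$ are at most $1$ and have sum zero, so $\sum_p|\Phi(p.a)-\Phi(p)|\le2n$. Put $P_r=Q$. For $\rho>r$, let $P_\rho$ consist of the states $p$ with
\[
\sum_{k=-r}^{r-1}|\Phi(p.a^{k+1})-\Phi(p.a^k)|>\rho/2 .
\]
Then $|P_\rho|\le8nr/\rho$, and the exceptional set is empty.

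Suppose that $\sigma$ is closed. Put $P_\rho=Q$ for $\rho\le r/\theta$, and $P_\rho=\emptyset$ otherwise. Let $u=a_{i+1}\cdots a_{i'}$, and choose $v\in A^{\le r}$ with $q_i.uv=q_i$. Put $\pi(p)=\frac1{W|J|}\sum_{j\in J}\omega_j(p,q_i)$. By Lemma~\ref{lem:windows}(2),
\begin{align*}
\sum_p\pi(p)\bigl(\Phi(p)-\Phi(p.uv)\bigr)&=\sum_p\bigl(\pi(p.uv)-\pi(p)\bigr)\Phi(p.uv)\\
&\le n\,\eps(q_i,uv)\le8nr/U\le r .
\end{align*}
Since $\Phi$ increases by at most $1$ per letter,
\[
|\Phi(p)-\Phi(p.u)|\le\Phi(p)-\Phi(p.u)+2r\le\Phi(p)-\Phi(p.uv)+3r .
\]
Hence $\sum_p\pi(p)|\Phi(p)-\Phi(p.u)|\le4r$. By Markov's inequality and \eqref{eq:law}, the event $|\Phi(p_i)-\Phi(p_{i'})|>r/\theta$ has mass at most $5\theta$. Outside it we have $\rho\le r/\theta$, because $r/\theta$ is a power of two.
\end{proof}

\subsection{Counting partners}\label{sec:count}

Let $D$ be the least integer with $B^D\ge WB^3$. Then $B^D\le WB^4$ and $D\le b+5$. For $0\le s\le D$, divide $[h(q_0),h(q_0)+\frac14]$ into $B^s$ closed intervals of length $\eta_s=B^{-s}/4$. These are the intervals of \emph{level} $s$. For $s<D$, each of them contains $B$ intervals of level $s+1$, its \emph{children}. By \eqref{eq:lambda},
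\begin{equation}\label{eq:eta}
\eta_s\ge\frac1{4WB^4}\ge2\lambda .
\end{equation}

For an interval $I$ of level $s$ and $y\in\RR$, put $\varphi_I(y)=\exp(-\operatorname{dist}(y,I)/\eta_s)$. Summing geometric series gives
\begin{equation}\label{eq:phi}
\sum_{I\text{ of level }s}\varphi_I\le5,\qquad \sum_{K\text{ child of }I}\varphi_K\le5\varphi_I .
\end{equation}

We assign a segment $\sigma(I)$ to each interval $I=[y,y']$, level by level. It is chosen inclusion-minimal among the segments with $h(q_i)\le y$ at the first position and $h(q_i)\ge y'$ at the last. At level $0$ such a segment exists because $h(q_\ell)-h(q_0)>\frac14$. For a child, we choose it inside the segment of its parent. Let $i(I)$ be the first position of $\sigma(I)$. By minimality, $h(q_i)\in I$ at all interior positions. So \eqref{eq:F1} and \eqref{eq:eta} give
\begin{equation}\label{eq:inside}
\varphi_I(h(q_i))\ge1/e\qquad(i\in\sigma(I)).
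\end{equation}

For $I$ of level $s$, define
\[
F_I(j,p)=B^{s-D}\sum_q\omega_j(p,q)\varphi_I(h(q)).
\]
Roughly, this counts the partners of $p$ with value near $I$, per interval of level $D$ in $I$. For a child $K$ of $I$, define
\[
\Lambda_K=\min(1,F_K+F_I).
\]
The term $F_I$ will compensate for repeated visits of the companion to the same state. Our main estimate says that $\Lambda_K$ hardly changes along the companion.

\begin{lemma}\label{lem:transport}
Let $0\le s<D$. With $K$ ranging over the intervals of level $s+1$, and $I$ denoting the parent of $K$,
\[
\avg_K\ \EE\bigl|\Lambda_K(j,p_{i(K)})-\Lambda_K(j,p_{i(I)})\bigr|\le B^{-4}.
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_{s+1}$, and put
\[
\chi_K=B\varphi_K+\varphi_I,\qquad Y_K(j,p)=\sum_q\omega_j(p,q)\chi_K(h(q)).
\]
Thus $Y_K>0$ and $\Lambda_K=\min(1,B^{s-D}Y_K)$. We have $\chi_K\le2B$, the function $\ln\chi_K$ is $(1/\eta)$-Lipschitz, and $\sum_K\chi_K\le10B$ by \eqref{eq:phi}. For each scale take the random hubs of Lemma~\ref{lem:hubs}. The same hubs serve all $K$ and all $(j,p_0)$.

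\emph{Step 1: moving one state to its hub.} Fix a scale $(r,\rho)$ and an outcome of its hubs. Call $q$ \emph{bad for $p$} if $|h(q.g_p)-h(q)|>\theta\eta$. By Lemma~\ref{lem:hubs}(2), at most $2R^2\lambda r/(\theta\eta)^2$ states are bad for $p$. Put
\[
Z_K(j,p)=\sum_{q\text{ bad for }p}\omega_j(p,q)\bigl(\chi_K(h(q))+\chi_K(h(q.g_p))\bigr).
\]
Reindex the sum $Y_K(j,p^*)$ by $q\mapsto q.g_p$. For a state $q$ that is not bad, $\chi_K(h(q))$ changes by a factor between $e^{-\theta}$ and $e^\theta$. Hence
\[
|Y_K(j,p^*)-Y_K(j,p)|\le2\theta Y_K(j,p)+2B\eps_j(p,g_p)+Z_K(j,p).
\]
For $c,x,x'>0$ we have $|\min(1,cx')-\min(1,cx)|\le|x'-x|/x$. Therefore
\begin{equation}\label{eq:onehub}
|\Lambda_K(j,p^*)-\Lambda_K(j,p)|\le2\theta+\frac{2B\eps_j(p,g_p)+Z_K(j,p)}{Y_K(j,p)} .
\end{equation}

\emph{Step 2: averaging over a segment.} Let $\tau\subseteq\sigma(I)$ be a segment with $|\tau|\ge r/(2B)$, and let $P\subseteq Q$ satisfy $|P|\rho\le8nr/\theta$. The walk visits each state at most four times, so \eqref{eq:inside} gives
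\[
\sum_{i\in\tau}\omega_j(p,q_i)\le4e\,Y_K(j,p)\le11\,Y_K(j,p).
\]
This cancels the denominator in \eqref{eq:onehub}. Using \eqref{eq:law}, we obtain
\begin{equation}\label{eq:segment}
\avg_{i\in\tau}\EE\bigl[\chr_P(p_i)\,|\Lambda_K(j,p_i^*)-\Lambda_K(j,p_i)|\bigr]\le3\theta+\frac{44B^2}r\sum_{p\in P}\eps(p,g_p)+H_K^{r,\rho},
\end{equation}
where
\[
H_K^{r,\rho}=\frac{22B}{W|J|r}\sum_{j\in J}\sum_{p\in Q}Z_K(j,p).
\]
By Lemma~\ref{lem:hubs}(2), the middle term in \eqref{eq:segment} is $O(B^2Rn/(\theta U))=O(\theta)$.

There are $1/(4\eta)$ intervals $K$. We sum over $K$ using $\sum_K\chi_K\le10B$, then over $j$ using \eqref{eq:overlap}, and then over $p$ and the states bad for $p$. This gives
\begin{align*}
\avg_KH_K^{r,\rho}&\le4\eta\cdot\frac{22B}{W|J|r}\cdot20B\cdot3\cdot n\cdot\frac{2R^2\lambda r}{\theta^2\eta^2}\\
&=O\Bigl(\frac{B^2R^2}{\theta^2}\cdot\frac1{\eta W}\cdot\frac{n\lambda}{|J|}\Bigr)=O(B^{32+4-45})=O(\theta),
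\end{align*}
by \eqref{eq:eta} and \eqref{eq:lambda}. Let $H_K$ be the sum, over all scales, of the mean of $H_K^{r,\rho}$ over the hubs. Then $\avg_KH_K\lesssim\theta$.

\emph{Step 3: crossing the links.} Let $\sigma'\subseteq\sigma$ be a link inside $\sigma(I)$. Take $r$ and the sets $P_\rho$ from Lemma~\ref{lem:drops}. Both $\sigma'$ and $\sigma$ have at least $r/(2B)$ positions.

Let $i\in\sigma'$ and $i'\in\sigma$. Outside mass $5\theta$, the states $p_i,p_{i'}$ are $(r,\rho)$-adjacent members of $P_\rho$, for a value of $\rho$ that does not depend on the hubs. Their hubs at this scale coincide with probability at least $1-\theta$. When they do, we compare both states with the common hub. Apply \eqref{eq:segment} with $\tau=\sigma'$ and with $\tau=\sigma$, sum over $\rho$, and average over the hubs. Since $0\le\Lambda_K\le1$, the result is
\[
\avg_{i\in\sigma',\,i'\in\sigma}\EE|\Lambda_K(j,p_i)-\Lambda_K(j,p_{i'})|\lesssim\theta+H_K .
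\]

By Lemma~\ref{lem:links}, the positions $i(I)$ and $i(K)$ are joined by at most $B^2$ links inside $\sigma(I)$. Choose an independent uniform position in each segment of this chain and use the triangle inequality. We get
\[
\EE\bigl|\Lambda_K(j,p_{i(K)})-\Lambda_K(j,p_{i(I)})\bigr|\lesssim B^2(\theta+H_K).
\]
The average over $K$ is $\lesssim B^2\theta=B^{-5}$, and so it is at most $B^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $0\le s\le D$ put
\[
\gamma_s=\avg_{I\text{ of level }s}\EE\min\bigl(1,F_I(j,p_{i(I)})\bigr).
\]
Lemma~\ref{lem:windows}(1) gives $\gamma_0\le B^{-D}W\le B^{-3}$.

Let $I$ have level $D$, and write $i=i(I)$. By \eqref{eq:inside} we have $\min(1,F_I(j,p))\ge\omega_j(p,q_i)/e$. So \eqref{eq:law} and Lemma~\ref{lem:windows}(1) give
\begin{equation}\label{eq:leaf}
\gamma_D\ge\frac1{400e}-\theta\ge\frac1{2000}.
\end{equation}

Now let $I$ have level $s<D$. By \eqref{eq:phi}, the average of $F_K$ over the children $K$ of $I$ is at most $5F_I$. The average of $\Lambda_K$ over these children is thus at most $\min(1,6F_I)\le6\min(1,F_I)$. Since $\min(1,F_K)\le\Lambda_K$, Lemma~\ref{lem:transport} yields
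\[
\gamma_{s+1}\le6\gamma_s+B^{-4}.
\]
Consequently
\[
\gamma_D\le6^D(\gamma_0+B^{-4})\le2\cdot6^{b+5}\cdot8^{-b}.
\]
For large $n$ this contradicts \eqref{eq:leaf}. Hence $\max h-\min h\le\frac14$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For automata in $\ST$, slow merging of one pair forces fast extension of every nonempty proper subset. This gives reset words of length $n^{5/2+o(1)}$ throughout the class. Whether a quadratic bound holds for all of $\ST$ remains open. By \eqref{eq:greedy} and Theorem~\ref{thm:tradeoff}, a family in $\ST$ with reset thresholds at least $n^{2+c}$ would have to satisfy
\[
n^{1+c}\le L(\MCA)\le n^{2-c+o(1)}.
\]
Remark~\ref{rem:sharp}, with $k$ and $m$ both close to $\sqrt n$, shows that the exponent $5/2$ cannot be lowered by improving Theorem~\ref{thm:mix} alone.

\end{document}
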